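# An h-principle for the Webster scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix any contact form on any manifold. We prove that every smooth function is the Webster scalar curvature of a compatible partially integrable CR structure. The structure can be chosen arbitrarily close to a given one, and the construction works locally and in families. On a closed manifold, the curvature map is an open Serre fibration with weakly contractible fibres, and its fibres are $C^\alpha$-dense exactly when $\alpha\le 1/2$. In dimension three all these structures are integrable. In particular, every closed cooriented contact three-manifold carries positive Webster curvature, and its contact Yamabe invariant equals that of the standard sphere.

## 1. Introduction

Let $\theta$ be a contact form on a manifold $M^{2n+1}$ without boundary, $n\geq1$, and let $\xi=\ker\theta$. Let $\mathcal C$ be the space of smooth $J\in\operatorname{End}\xi$ such that $J^2=-1$ and $d\theta(\cdot,J\cdot)$ is symmetric and positive definite. We call such $J$ *compatible*. With the topology of $C^\infty$ convergence on compact sets, $\mathcal C$ is nonempty and contractible.

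The elements of $\mathcal C$ are the strictly pseudoconvex partially integrable CR structures for which $\theta$ is positive. We write $R(J)=R(J,\theta)$ for the scalar curvature of Matsumoto's extension [M] of the Tanaka–Webster connection. If $J$ is integrable, which is automatic for $n=1$, this is the usual Webster curvature.

### Previous results

Case and Ho [CH, Theorem 1.1] considered closed $(M,J,\theta)$ that are not *$R$-singular*, meaning that the adjoint of the linearization of $R$ in both variables is injective. They showed that $R$ is then a submersion at $(J,\theta)$. Hence every function sufficiently close to $R(J,\theta)$ is the curvature of some pair $(J',\theta')$. They deduced that all functions are curvatures of such pairs if $M$ has a scalar-flat structure with nonzero torsion. They also asked whether the local rigidity theorem of Fischer and Marsden has an analogue in this setting.

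Prescribing curvature with $J$ fixed and $\theta$ varying is a much studied problem (see [JL1, DRY]). It is obstructed by the sign of the CR Yamabe constant
$$Y(J)=\inf_{\hat\theta=e^\Upsilon\theta}\ \frac{\int_M R(J,\hat\theta)\,\hat\theta\wedge d\hat\theta^n}{\big(\int_M\hat\theta\wedge d\hat\theta^n\big)^{n/(n+1)}}.$$

Sung and Takeuchi [ST] asked whether $Y$ can take different signs on one contact structure. Legendre, Scarpa and Tønnesen-Friedman [LST] showed that all three signs occur, with integrable $J$, on transversally Fano toric contact manifolds.

The *contact Yamabe invariant* $\sigma_c(M,\xi)$ is the supremum of $Y$ over integrable $J$. Dietrich [D] proved a connected sum inequality for it, and the bound $\sigma_c\ge-2\pi\sqrt{-\chi(\Sigma)}$ for certain circle bundles over surfaces $\Sigma$ of positive genus. Cheng, Chiu and Ho [CCH] showed that positivity is preserved by connected sums in dimension three.

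### New results

We remove the hypotheses of non-singularity, smallness and compactness from the Case–Ho prescription theorem, and we keep $\theta$ fixed. Throughout, $P$ is a closed disc of dimension $k\ge0$. Norms and distances on $M$ refer to an auxiliary Riemannian metric.

**Theorem A.** *Let $(M,\theta)$ be any manifold with a contact form, and let $\delta:M\to(0,\infty)$ be continuous. Let $J_p\in\mathcal C$ and $f_p\in C^\infty(M)$ depend continuously on $p\in P$. Then there is a continuous family $J_p'\in\mathcal C$ such that:*

1. *$R(J'_p,\theta)=f_p$.*
2. *$|J_p'-J_p|<\delta$ pointwise. If $M$ is closed, also $\|J'_p-J_p\|_{C^{1/2}}<\min\delta$.*
3. *$J_p'(x)=J_p(x)$ whenever $R(J_p,\theta)=f_p$ on the ball of radius $\delta(x)$ about $x$.*

**Theorem B.** *Let $M$ be closed, and consider $R:\mathcal C\to C^\infty(M)$ with $\theta$ fixed.*

1. *$R$ is surjective and open. In particular, it is open at $R$-singular structures.*
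2. *$R$ is a Serre fibration, and the preimage of every nonempty convex set is weakly contractible. This applies to each fibre and to $\{J:R(J)>0\}$.*
3. *Each fibre is dense in $\mathcal C$ for the $C^\alpha$ topology if $0\le\alpha\le1/2$. No fibre is dense if $\alpha>1/2$.*

**Theorem C.** *On every closed $(M^{2n+1},\theta)$,*
$$\sup_{J\in\mathcal C}Y(J)=Y(S^{2n+1})=2\pi n(n+1),$$
*and $Y$ takes every smaller real value. In particular, $\sigma_c(M,\xi)=4\pi$ for every closed cooriented contact three-manifold.*

By Theorem B(1), every closed scalar-flat structure, torsion-free or not, is a $C^\infty$ limit of structures of constant positive curvature. So local rigidity fails for partially integrable structures in every dimension, and for CR structures in dimension three. For $n\ge2$ we do not claim that our structures are integrable. Thus there is no conflict with [CH, Theorem 1.2], and our results overlap with [LST] only when $n=1$.

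### Method

The main step is Proposition 4.1. Near the flat Heisenberg structure, it realizes any small change of curvature supported in a ball by a change of $J$ supported in the same ball. The linearized equation has a finite-dimensional cokernel, which we remove using quadratic terms of both signs. After rescaling, every structure is nearly flat and every change of curvature is small, so the global results follow.

Several ideas come from elsewhere.

- Solution operators with controlled support go back to Bogovskii [B]. Our reduction to a first-order system is in the spirit of [IMOT].
- Quadratic terms are used to remove gluing obstructions in general relativity in [CzR, MOT]. The finite-dimensional mechanism is that of second-order open mapping theorems [AS, Ch. 20].
- The second variation of the pseudohermitian Einstein–Hilbert action on $S^3$ was found to take both signs in [ACMY].
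- The Riemannian model for Theorem A is Lohkamp's theorem [L], in which scalar curvature can only be decreased and is prescribed approximately.

## 2. Curvature in Darboux coordinates

Let $\mathbb H=\mathbb R^{2n+1}$ be the Heisenberg group, with left-invariant contact form and vector fields
$$\theta_0=dt+\tfrac12\sum(x_jdy_j-y_jdx_j),\quad X_j=\partial_{x_j}+\tfrac12y_j\partial_t,\quad Y_j=\partial_{y_j}-\tfrac12x_j\partial_t,\quad T=\partial_t.$$
Put $W_j=(X_j-iY_j)/\sqrt2$ and $c=-iT$. Then $c$ is central, $[W_j,W_l]=0$, and $[W_j,\bar W_l]=\delta_{jl}c$. For $W=W_1$ and $l\ge2$ this gives
$$W^2\bar W^l=\bar W^lW^2+2lc\,\bar W^{l-1}W+l(l-1)c^2\,\bar W^{l-2}.\tag{2.1}$$

The dilations are $\operatorname{dil}_\varepsilon(x,y,t)=(\varepsilon x,\varepsilon y,\varepsilon^2t)$. We give $X_j,Y_j$ weight 1 and $T$ weight 2. An operator has *weight at most $l$* if it is a combination, with smooth coefficients, of monomials of weight at most $l$ in these fields. Until Section 6, integrals over $\mathbb H$ use Lebesgue measure, a constant multiple of $\theta_0\wedge d\theta_0^n$.

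Let $S$ be the space of complex symmetric $n\times n$ matrices, with real inner product $\operatorname{Re}\operatorname{tr}(\bar uv)$. For $u\in S$ set
$$A=(I+u\bar u)^{1/2},\qquad Z_\alpha=\sum_\beta(A_{\alpha\beta}W_\beta+u_{\alpha\beta}\bar W_\beta).$$
The identities $Au=u\bar A$ and $A^2-u\bar u=I$ say that $W_\alpha\mapsto Z_\alpha$ defines an element $g_u\in Sp(2n,\mathbb R)$. So the $Z_\alpha$ form a unitary $(1,0)$-frame for a compatible complex structure.

The map $u\mapsto\mu=A^{-1}u$ is a diffeomorphism onto the Siegel disc, with inverse $\mu\mapsto(I-\mu\bar\mu)^{-1/2}\mu$. Hence compatible structures on open subsets of $\mathbb H$ correspond bijectively to smooth $S$-valued functions $u$. The flat structure $J_{\rm st}$ corresponds to $u=0$. We write $R(u)$ for the curvature with respect to $\theta_0$.

**Lemma 2.1.** *We have*
$$R(u)=2\operatorname{Re}\sum_jW_jb_j+n\operatorname{Im}\operatorname{tr}(\bar u\,Tu).\tag{2.2}$$
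*Here $b_j$ is real-linear in the horizontal first derivatives of $u$, with coefficients that are smooth functions of $u$. Its linearization at $u=0$ is $v\mapsto-\sum_\alpha W_\alpha\bar v_{j\alpha}$.*

*Proof.* Let $\theta^\alpha$ be the admissible coframe dual to $Z_\alpha$, so that $\theta^\alpha(W_\beta)=\bar A_{\alpha\beta}$, $\theta^\alpha(\bar W_\beta)=-\bar u_{\alpha\beta}$ and $\theta^\alpha(T)=0$.

We recall the definitions from [M] and [CH, §2]. The connection matrix $\omega$ is skew-Hermitian, and $d\theta^\alpha-\sum_\beta\theta^\beta\wedge\omega_\beta{}^\alpha$ is a combination of the forms $\theta_0\wedge\theta^{\bar\beta}$ and $\theta^{\bar\beta}\wedge\theta^{\bar\gamma}$. With $\sigma=\sum\omega_\alpha{}^\alpha$, the scalar curvature is $R=\sum d\sigma(Z_\gamma,\bar Z_\gamma)$.

Since $g_u$ is symplectic, $\sum Z_\gamma\wedge\bar Z_\gamma=\sum W_j\wedge\bar W_j$. Since $\sigma$ is imaginary, we get
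$$R=\sum_jd\sigma(W_j,\bar W_j)=2\operatorname{Re}\sum_jW_jb_j+in\,\sigma(T),\qquad b_j:=\sigma(\bar W_j).$$

For $V=T$ or $V=\bar Z_\gamma$, evaluating $d\theta^\alpha$ on $(Z_\alpha,V)$ gives $\sigma(V)=\sum_\alpha\theta^\alpha([V,Z_\alpha])$. Thus $\sigma(T)=\operatorname{tr}(A\,TA)-\operatorname{tr}(\bar u\,Tu)$. The first trace is real and $\sigma(T)$ is imaginary, so $\sigma(T)=-i\operatorname{Im}\operatorname{tr}(\bar u\,Tu)$.

The horizontal part of $[\bar Z_\gamma,Z_\alpha]$ is linear in the horizontal derivatives of $u$. To first order in $u$ it equals
$$\sum_\beta\big((\bar W_\gamma u_{\alpha\beta})\bar W_\beta-(W_\alpha\bar u_{\gamma\beta})W_\beta\big).$$
Expressing $\bar W_j$ in the frame $Z,\bar Z$ now gives the statements about $b_j$. ∎

Let $L_u$ be the linearization of $R$ at $u$. By the lemma it has weight at most 2, and its coefficients are smooth functions of the point and the 2-jet of $u$. Put $Q(v)=\frac12D^2R_0(v,v)$. Then
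$$L_0v=-2\operatorname{Re}\sum\bar W_\alpha\bar W_\beta v_{\alpha\beta},\qquad \int Q(v)=n\int\operatorname{Re}\operatorname{tr}(\bar v\,cv),\tag{2.3}$$
where the second formula is for compactly supported $v$. Both $L_0$ and $Q$ are left-invariant and homogeneous of weight 2 under dilations.

**Lemma 2.2.** *There are $v^\pm\in C_c^\infty(\mathbb H,S)$ with $L_0v^\pm=0$ and $\pm\int Q(v^\pm)>0$.*

*Proof.* We use matrices whose only nonzero entry is $v_{11}$, and identify them with complex functions. For a complex function $\psi$ put
$$\mathcal D\psi=(\bar W^2W^2+8c\bar WW+12c^2)\psi-W^4\bar\psi.$$
This operator is modelled on the linearized Cartan tensor (cf. [CL]). By (2.1),
$$\bar W^2\mathcal D\psi=W^2\bar W^4\psi-\overline{W^2\bar W^4\psi}$$
is imaginary. Hence $L_0\mathcal D\psi=0$ for every $\psi$.

Let $\psi_0=\exp\big(it-(|x|^2+|y|^2)/4\big)$. Then $\bar W\psi_0=0$ and $c\psi_0=\psi_0$, so $\bar W^lW^l\psi_0=(-1)^ll!\,\psi_0$. Therefore
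$$\mathcal D\psi_0=6\psi_0,\qquad \mathcal D\bar\psi_0=12\bar\psi_0-W^4\psi_0.$$

In $L^2(\mathbb R^{2n}\times\mathbb R/2\pi\mathbb Z)$ the formal adjoint of $W$ is $-\bar W$, so $\|W^4\psi_0\|^2=24\|\psi_0\|^2$. The functions $\bar\psi_0$ and $W^4\psi_0$ are eigenfunctions of $c$ with eigenvalues $-1$ and $1$. Thus the integral of $\operatorname{Re}(\bar v\,cv)$ over one period is
$$36\|\psi_0\|^2\quad\text{for }v=\mathcal D\psi_0,\qquad -120\|\psi_0\|^2\quad\text{for }v=\mathcal D\bar\psi_0.$$

Let $\psi$ be $\psi_0$ or $\bar\psi_0$, multiplied by a cutoff in $(x,y)$ so wide that the period integral $I$ keeps its sign. Take a real $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi^2=2\pi$, and set $v=\mathcal D(\chi(t/\rho)\psi)$. Then $v=\chi(t/\rho)\mathcal D\psi+O(\rho^{-1})$ in $C^1$, and both terms are supported in a set of volume $O(\rho)$. So $\int Q(v)=n\rho I+O(1)$. Take $\rho$ large. ∎

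## 3. The linearized equation with prescribed support

Let $B\subset\mathbb H$ be the closed Euclidean unit ball, and put $\|F\|_r=\max_{|\alpha|\le r}\sup_B|\partial^\alpha F|$. We use three spaces, graded by these norms:

- $\mathcal X=C^\infty(B,S)$;
- $\mathcal X_0$, the smooth $S$-valued functions on $\mathbb H$ supported in $B$;
- $\mathcal F$, the smooth real functions on $\mathbb H$ supported in $B$.

Recall from [H] that a continuous map $\Phi$ is *tame* if it locally satisfies $\|\Phi(f)\|_r\le C_r(1+\|f\|_{r+m})$ for some $m$ and all $r$. It is *smooth tame* if it is smooth and it and all its derivatives are tame. We use the following results of Hamilton.

**(H1)** The three spaces above are tame Fréchet spaces. Nonlinear differential operators, and compositions of smooth tame maps, are smooth tame [H, II.1.3, II.2].

**(H2)** If a smooth tame family of linear isomorphisms has a tame family of inverses, then the family of inverses is smooth tame [H, II.3.1.1].

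**(H3)** Let $\Phi$ be a smooth tame map from an open subset of a tame space to a tame space. If $D\Phi$ has a smooth tame family of right inverses, then $\Phi$ has a smooth tame right inverse near each point of its image [H, III.1.1.3].

**Proposition 3.1.** *There are a finite-dimensional space $\mathcal K$ of polynomials and a subspace $\mathcal E\subset\mathcal F$ such that*
$$L_0\mathcal X_0=\Big\{h\in\mathcal F:\int h\phi=0\text{ for all }\phi\in\mathcal K\Big\},\qquad\mathcal F=L_0\mathcal X_0\oplus\mathcal E.$$
*Moreover, for $u$ near $0$ in $\mathcal X$, there are smooth tame families of linear maps $G_u:\mathcal F\to\mathcal X_0$ and $\Pi_u:\mathcal F\to\mathcal E$ with $h=L_uG_uh+\Pi_uh$.*

*Proof.* Let $\Gamma_u$ be the formal adjoint of $L_u$. By (2.3), $\Gamma_0\phi=(-2W_\alpha W_\beta\phi)_{\alpha\beta}$ for real $\phi$.

**Step 1: the flat operator has finite type.** In the algebra of complex left-invariant operators, let $\mathcal I$ be the left ideal generated by all $W_\alpha W_\beta$ and $\bar W_\alpha\bar W_\beta$. We claim that it contains every homogeneous operator of weight at least 8.

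By (2.1), $4c\bar WW+2c^2\in\mathcal I$. Multiplying on the left by $W$ gives $6c^2W\in\mathcal I$. By conjugation $c^2\bar W\in\mathcal I$, and so $c^3=c^2[W,\bar W]\in\mathcal I$.

The monomials $c^l\bar W^{\mathbf b}W^{\mathbf a}$, with multi-indices $\mathbf a,\mathbf b$, form a basis of the algebra. Such a monomial lies in $\mathcal I$ if $l\ge3$ or $|\mathbf a|\ge2$. It also lies in $\mathcal I$ if $|\mathbf a|\le1$ and $|\mathbf b|\ge3$, by commuting the factor $W_j$, if present, to the left. The remaining monomials have weight at most $4+2+1=7$. This proves the claim.

Let $\{\mathsf D_i\}$ be a basis of the real left-invariant operators of weights 8 and 9. The ideal is graded, so taking real parts gives $\mathsf D_i=\mathsf A_i\Gamma_0$ with $\mathsf A_i$ of weight at most 7.

**Step 2: prolongation.** Let $\mathcal P$ be the space of real polynomials of weighted degree at most 7, with a fixed inner product. At each point $x$, the pairing $(\mathsf D,\phi)\mapsto\mathsf D\phi(x)$ between left-invariant operators of weight at most 7 and $\mathcal P$ is perfect [FS, Ch. 1C].

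For a smooth function $\phi$, let $\tau\phi(x)\in\mathcal P$ be the polynomial whose left-invariant derivatives of weight at most 7 at $x$ agree with those of $\phi$. Then $\tau$ is a $\mathcal P$-valued differential operator of weight at most 7. Every operator of weight at most 7 is a pointwise linear function of $\tau$. In particular $\phi=\langle\mathrm{ev},\tau\phi\rangle$, where $\mathrm{ev}(x)\in\mathcal P$ represents evaluation at $x$. Dually, $\tau^*(h\,\mathrm{ev})=h$.

For each coordinate derivative $\partial_l$, the operator $\partial_l\tau$ has weight at most 9 and annihilates $\mathcal P$. The $\mathsf D_i$ also annihilate $\mathcal P$. Since the pairing is perfect, $\partial_l\tau$ is a combination of the $\mathsf D_i$ alone, with smooth coefficients.

Since $\mathsf A_i\Gamma_u$ has weight at most 9, we can write
$$\mathsf A_i\Gamma_u=\sum_j\mu_{ij}(u)\mathsf D_j+\mu_i(u)\tau,\qquad\mu_{ij}(0)=\delta_{ij},\quad\mu_i(0)=0.$$
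For $u$ near $0$ we invert the matrix $(\mu_{ij})$ and obtain
$$\partial_l\tau=\mathsf A_{l,u}\Gamma_u+\beta_{l,u}\tau,\qquad\beta_{l,0}=0.$$
Here $\mathsf A_{l,u}$ is a differential operator and $\beta_{l,u}$ is an $\operatorname{End}\mathcal P$-valued function. All coefficients are smooth functions of the point and a finite jet of $u$. Taking adjoints gives
$$L_u\mathsf A_{l,u}^*=-\tau^*(\partial_l+\beta_{l,u}^{\top}).\tag{3.1}$$

**Step 3: a divergence equation.** Fix $\eta\in C_c^\infty(\operatorname{int}B)$ with $\int\eta=1$. For $F\in\mathcal F\otimes\mathcal P$, Bogovskii's operator [B] is given, using Euclidean addition, by
$$\mathcal B_lF(x)=\int F(x-z)\,z_l\int_0^\infty\eta(x+\lambda z)(1+\lambda)^{2n}\,d\lambda\,dz.$$
It preserves support in $B$ and satisfies $\sum_l\partial_l\mathcal B_lF=F-\eta\int F$. The kernel multiplying $F(x-z)$, and each of its $x$-derivatives, is $O(|z|^{-2n})$, which is locally integrable. Differentiating under the integral gives
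$$\|\mathcal B_lF\|_r\le C_r\|F\|_r,\qquad\|\partial^\alpha\mathcal B_lF-\mathcal B_l\partial^\alpha F\|_0\le C_\alpha\|F\|_{|\alpha|-1}.$$

Put $K_u=\sum_l\beta_{l,u}^\top\mathcal B_l$, and restrict $u$ so that $\|\beta_u\|_1$ is small. The Leibniz rule and interpolation give $\|K_uF\|_0\le\frac12\|F\|_0$ and, for all $r\geq1$,
$$\|K_uF\|_r\le\tfrac12\|F\|_r+C_r\big(\|F\|_{r-1}+\|\beta_u\|_r\|F\|_0\big).$$
The required smallness is independent of $r$, because the top-order term of $\partial^\alpha K_uF$ is $K_u\partial^\alpha F$.

The Neumann series for $(1+K_u)^{-1}F$ therefore converges uniformly. By induction on $r$, its partial sums are bounded in $\|\cdot\|_r$ by $C_r(\|F\|_r+\|\beta_u\|_r\|F\|_0)$. So $1+K_u$ is invertible on $\mathcal F\otimes\mathcal P$, and its inverse obeys this tame bound. The inverse is jointly continuous by the resolvent identity, hence smooth tame by (H2).

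For $h\in\mathcal F$ set
$$F=-(1+K_u)^{-1}(h\,\mathrm{ev}),\qquad G'_uh=\sum_l\mathsf A_{l,u}^*\mathcal B_lF,\qquad\Pi'_uh=-\tau^*\Big(\eta\int F\Big).$$
By (3.1), $h=L_uG'_uh+\Pi'_uh$. The map $\Pi'_u$ takes values in the fixed finite-dimensional space $\mathcal E'=\tau^*(\eta\mathcal P)$.

If $u=0$ and $h\perp\mathcal P$, then $\int F=0$, so $h\in L_0\mathcal X_0$. By finite-dimensional linear algebra, $L_0\mathcal X_0$ is therefore the annihilator of a subspace $\mathcal K\subset\mathcal P$.

**Step 4: reducing the error space.** Write $\mathcal E'=\mathcal E_0\oplus\mathcal E$ with $\mathcal E_0=\mathcal E'\cap L_0\mathcal X_0$. Then $\mathcal F=L_0\mathcal X_0\oplus\mathcal E$. Choose a linear map $\Lambda_0:\mathcal E_0\to\mathcal X_0$ with $L_0\Lambda_0=\mathrm{id}$, and put $\Lambda_u=\Lambda_0+G_u'(L_0-L_u)\Lambda_0$. For $e_0\in\mathcal E_0$,
$$L_u\Lambda_ue_0=e_0-\Pi'_u(L_0-L_u)\Lambda_0e_0\in\mathcal E'.$$
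So $(e_0,e)\mapsto L_u\Lambda_ue_0+e$ is an endomorphism of $\mathcal E'$. It is the identity at $u=0$, hence invertible for $u$ near $0$. Write $\Pi'_uh=L_u\Lambda_ue_0+e$, and define $G_uh=G'_uh+\Lambda_ue_0$ and $\Pi_uh=e$. ∎

## 4. The local nonlinear theorem

**Proposition 4.1.** *There are $m\in\mathbb N$, $\kappa>0$ and constants $C_r$, depending only on $n$ and $k$, with the following property. Let $u_p\in\mathcal X$ and $h_p\in\mathcal F$ be continuous in $p\in P$, with $\|u_p\|_m\le\kappa$ and $\|h_p\|_m\le\kappa$. Then there is a continuous family $v_p\in\mathcal X_0$ such that*
$$R(u_p+v_p)=R(u_p)+h_p$$
*and, for all $r\ge0$,*
$$\|v_p\|_r\le C_r\Big((1+\|u_p\|_{r+m})\|h_p\|_m^{1/2}+\|h_p\|_{r+m}\Big).\tag{4.1}$$

The parameters are handled by the following lemma.

**Lemma 4.2.** *Let $P'\subset P$ be open. Let $\ell:P'\to\operatorname{Hom}(\mathbb R^{N+k+1},\mathbb R^N)$ and $\epsilon:P'\to(0,\infty)$ be continuous. Then there is a continuous family of unit vectors $a(p)$ with $|\ell(p)a(p)|\le\epsilon(p)$.*

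*Proof.* The non-surjective linear maps form a finite union of submanifolds of codimension greater than $k$. By smooth approximation and transversality in the strong topology, there is a smooth, everywhere surjective $\tilde\ell$ with $\|\tilde\ell-\ell\|<\epsilon$. Its kernel is a vector bundle of rank $k+1$ over a $k$-manifold, so it has a unit section. ∎

*Proof of Proposition 4.1.*

**Step 1: quadratic directions.** Let $N=\dim\mathcal K$. Then $N\ge1$, since $\mathcal K$ contains the constants. Choose points $z_1,\dots,z_N\in\operatorname{int}B$ and a basis $\phi_i$ of $\mathcal K$ with $\phi_i(z_j)=\delta_{ij}$. Put
$$\pi h=\Big(\int\phi_ih\Big)_i\in\mathbb R^N,\qquad\gamma=\frac1{24N}.$$
Then $\pi L_0=0$ on $\mathcal X_0$, and $\pi|_{\mathcal E}$ is an isomorphism.

Let $\mathcal V^\pm$ be spanned by $N+k+1$ left translates of $v^\pm$, with all $2(N+k+1)$ supports disjoint. Put $\lambda_j(x)=z_j\cdot\operatorname{dil}_\rho x$ and $\mathcal V_j^\pm=\{v\circ\lambda_j^{-1}:v\in\mathcal V^\pm\}$. For small $\rho$, these $2N$ spaces lie in $\mathcal X_0\cap\ker L_0$ and have mutually disjoint supports. The formula $|a|^2=\pm\int Q(a)$ defines a Euclidean norm on $\mathcal V_j^\pm$.

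We have
$$\int\phi_i\,Q(v\circ\lambda_j^{-1})=\rho^{2n}\int(\phi_i\circ\lambda_j)\,Q(v),$$
and $\phi_i\circ\lambda_j\to\delta_{ij}$ locally uniformly as $\rho\to0$. So we may fix $\rho$ such that
$$|\pi Q(a)\mp\mathbf e_j|\le\gamma\quad\text{for all unit }a\in\mathcal V_j^\pm,\tag{4.2}$$
where $\mathbf e_1,\dots,\mathbf e_N$ is the standard basis of $\mathbb R^N$.

For $a\in\mathcal V:=\bigoplus\mathcal V_j^\pm$ put $I_ua=a-G_uL_ua$. Then $I_0a=a$ and $L_uI_ua\in\mathcal E$.

**Step 2: solving modulo $\mathcal E$.** For $u\in\mathcal X$, $s\in\mathbb R$ and $a,w\in\mathcal X_0$ define
$$\mathcal N(u,s,a,w)=L_uw+\int_0^1(1-\lambda)\,D^2R_{u+\lambda s(a+sw)}(a+sw,a+sw)\,d\lambda.$$
This is a nonlinear differential operator with values in $\mathcal F$, hence smooth tame. Taylor's formula gives
$$R(u+sa+s^2w)=R(u)+sL_ua+s^2\mathcal N(u,s,a,w).\tag{4.3}$$
Also $\mathcal N(0,0,a,w)=L_0w+Q(a)$, and $D_w\mathcal N=L_{\tilde u}$ with $\tilde u=u+sa+s^2w$.

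With $e\in\mathcal E$ as a further variable, consider
$$\Phi(u,s,a,w,e)=(u,s,a,\mathcal N(u,s,a,w)-e).$$
Near $0$, its derivative has the smooth tame right inverse
$$(\dot u,\dot s,\dot a,\dot g)\mapsto(\dot u,\dot s,\dot a,G_{\tilde u}g',-\Pi_{\tilde u}g'),\qquad g'=\dot g-D_{(u,s,a)}\mathcal N(\dot u,\dot s,\dot a).$$
By (H3), there are smooth tame maps $w(u,s,a,g)\in\mathcal X_0$ and $e(u,s,a,g)\in\mathcal E$, defined on an open neighbourhood $\Omega$ of $0$, with
$$\mathcal N\big(u,s,a,w(u,s,a,g)\big)=g+e(u,s,a,g).\tag{4.4}$$
Applying $\pi$ gives
$$\pi e(0,0,a,0)=\pi Q(a).\tag{4.5}$$

**Step 3: choice of constants.** For unit vectors $a_j^\pm\in\mathcal V_j^\pm$, and $y\in\mathbb R^N$ with $|y|\le\frac12$, put
$$a(y)=\varrho\sum_j\big(\sqrt{1+y_j}\,a_j^++a_j^-\big).$$
As $y$ and the unit vectors vary, $a(y)$ ranges over a compact set $\mathcal A\subset\mathcal V$. Fix $\varrho>0$ so small that $(0,0,a,0)\in\Omega$ for all $a\in\mathcal A$.

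Call an $\mathbb R^N$-valued function of $y$ *small* if it and its derivative have norm at most $1/8$ on $\{|y|\le\frac12\}$. By (4.2) and the disjointness of supports,
$$\varrho^{-2}\pi Q(a(y))-y\quad\text{is small.}\tag{4.6}$$

By (4.5), smoothness and compactness, there are $m$ and $\kappa_0\in(0,1)$ with the following property. If $\|u\|_m,|s|,\|g\|_m\le\kappa_0$, then $(u,s,I_ua,g)\in\Omega$ for all $a\in\mathcal A$, and for every choice of unit vectors
$$\varrho^{-2}\big(\pi e(u,s,I_ua(y),g)-\pi Q(a(y))\big)\quad\text{is small.}\tag{4.7}$$
After increasing $m$ and decreasing $\kappa_0$, tameness also gives, uniformly in $a\in\mathcal A$,
$$\|I_ua\|_r\le C_r(1+\|u\|_{r+m}),\qquad\|w(u,s,I_ua,g)\|_r\le C_r(1+\|u\|_{r+m}+\|g\|_{r+m}).\tag{4.8}$$
Set $\kappa=\kappa_0^3$.

**Step 4: removing the error.** On the open set $P'=\{p:h_p\ne0\}$ put
$$s_p=(\|h_p\|_m/\kappa_0)^{1/2},\qquad g_p=h_p/s_p^2.$$
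Then $0<s_p\le\kappa_0$ and $\|g_p\|_m=\kappa_0$.

Let $\ell_p=\pi L_{u_p}I_{u_p}:\mathcal V\to\mathbb R^N$. By Lemma 4.2, choose unit vectors $a_j^\pm(p)\in\mathcal V_j^\pm$, continuous on $P'$, with $|\ell_pa_j^\pm(p)|\le\gamma\varrho s_p$. For the corresponding $a_p(y)$, the function $\varrho^{-2}s_p^{-1}\ell_pa_p(y)$ is small. Together with (4.6) and (4.7), this gives
$$\varrho^{-2}\pi\Big(e(u_p,s_p,I_{u_p}a_p(y),g_p)+s_p^{-1}L_{u_p}I_{u_p}a_p(y)\Big)=y+\mathcal R_p(y),\tag{4.9}$$
with $|\mathcal R_p|\le3/8$ and $|D_y\mathcal R_p|\le3/8$.

By the contraction principle, (4.9) has a unique zero $y_p$ in $\{|y|\le\frac12\}$, and $y_p$ is continuous on $P'$. The argument of $\pi$ in (4.9) lies in $\mathcal E$, so it vanishes at $y_p$.

Put $\tilde a_p=I_{u_p}a_p(y_p)$ and
$$v_p=s_p\tilde a_p+s_p^2\,w(u_p,s_p,\tilde a_p,g_p)\quad(p\in P'),\qquad v_p=0\quad(p\notin P').$$
Equations (4.3) and (4.4) give $R(u_p+v_p)=R(u_p)+h_p$. Estimate (4.1) follows from (4.8). It also shows that $v_p$ is continuous at points outside $P'$. ∎

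## 5. Proofs of Theorems A and B

On open subsets of $\mathbb H$ we regard $J$ as a matrix-valued function, using the frame $X_j,Y_j$. The group $Sp(2n,\mathbb R)$ acts on $\mathbb H$ by automorphisms preserving $t$ and $\theta_0$. If $J$ corresponds to $u$, and $x$ is a point, put
$$\Theta(z)=x\cdot g_{u(x)}(\operatorname{dil}_\varepsilon z).\tag{5.1}$$
This is an affine map with $\Theta^*\theta_0=\varepsilon^2\theta_0$, and $\Theta^*J$ equals $J_{\rm st}$ at $0$. Hence
$$R(\Theta^*J')=\varepsilon^2R(J')\circ\Theta\ \text{ for every compatible }J',\qquad\|\Theta^*J-J_{\rm st}\|_r=O(\varepsilon)\ \text{ for every }r.\tag{5.2}$$

**Lemma 5.1.** *Let $U\subset\mathbb H$ be open, $K\subset U$ compact, and $\Lambda>0$. There is a constant $C=C(n,k,K,\Lambda)$ with the following property.*

*Let $J_p$ be a continuous family of compatible structures on $U$ with $|J_p|\le\Lambda$ on $K$. Let $h_p$ be a continuous family of smooth functions supported in $K$, with $|h_p|\le H$ for a constant $H>0$. Then for all sufficiently small $\varepsilon$ there is a continuous compatible family $J_p^\varepsilon$ with $R(J_p^\varepsilon)=R(J_p)+h_p$ and*
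$$|J_p^\varepsilon-J_p|\le C\sqrt H\,\varepsilon,\qquad|\partial(J_p^\varepsilon-J_p)|\le C\sqrt H\,\varepsilon^{-1}.$$
*The difference is supported within Euclidean distance $C\varepsilon$ of $\operatorname{supp}h_p$.*

*Proof.* Constants called $C$ or $C_r$ depend only on $n,k,K,\Lambda$ and $r$. Constants in $O(\cdot)$ may also depend on the given families. Both kinds are uniform in $\varepsilon$, in $p$, and in the index $i$ below.

*The cover.* Let $\mathsf B(x,r)$ denote the balls of a left-invariant, dilation-homogeneous distance. Let $\Theta_{p,x}$ be the map (5.1) for $J_p$. There are $0<a<b$, depending only on $n$ and $\Lambda$, such that
$$\mathsf B(x,2a\varepsilon)\subset\Theta_{p,x}(B)\subset\mathsf B(x,b\varepsilon)\qquad(x\in K).$$
Choose a maximal $a\varepsilon$-separated set $\{x_i\}\subset K$, and write $\Theta_{p,i}=\Theta_{p,x_i}$.

By volume comparison, each ball $\mathsf B(x_i,b\varepsilon)$ meets at most $C$ of the others. So we can colour the indices with at most $C+1$ colours such that balls of the same colour are disjoint. When two of these balls meet, the transition map $\Theta_{p,j}^{-1}\Theta_{p,i}$ lies in a fixed compact subset of $\mathbb H\rtimes Sp(2n,\mathbb R)$.

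Fix $\zeta\in C_c^\infty(\mathsf B(0,2a))$ with $\zeta\geq0$ and $\zeta=1$ on $\mathsf B(0,a)$. Fix a smooth $\varphi$ on $\mathbb R$ with $\varphi(s)=1/s$ for $s\ge1$. Put
$$\zeta_i(x)=\zeta\big(\operatorname{dil}_{1/\varepsilon}(x_i^{-1}x)\big),\qquad\chi_i=\zeta_i\,\varphi\Big(\sum_j\zeta_j\Big).$$
Then $\sum\chi_i=1$ on $K$, and $\|\chi_i\circ\Theta_{p,i}\|_r\le C_r$. The functions $h_{p,i}=\varepsilon^2(\chi_ih_p)\circ\Theta_{p,i}$ belong to $\mathcal F$, are continuous in $p$, and satisfy
$$\|h_{p,i}\|_r\le C_r\varepsilon^2(H+O(\varepsilon)).\tag{5.3}$$

*The corrections.* We modify the family one colour at a time, keeping the charts fixed. The induction hypothesis is that the current family $\tilde J_p$ satisfies
$$\|\Theta_{p,i}^*\tilde J_p-J_{\rm st}\|_r=O(\varepsilon)\quad\text{for all }i\text{ and }r.\tag{5.4}$$
Initially this holds by (5.2).

For each $i$ of the next colour, apply Proposition 4.1 to $\Theta_{p,i}^*\tilde J_p$ and $h_{p,i}$. Its hypotheses hold for small $\varepsilon$. By (4.1), (5.3) and (5.4), the corrections satisfy $\|v_{p,i}\|_r=O(\varepsilon)$ for all $r$, and
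$$\|v_{p,i}\|_1\le C\sqrt H\,\varepsilon\quad\text{for small }\varepsilon.\tag{5.5}$$
Moreover, $v_{p,i}=0$ if $\chi_ih_p=0$.

Transplant the corrected structures by $\Theta_{p,i}$. The changes have disjoint supports, and by (5.2) the $i$th one adds exactly $\chi_ih_p$ to the curvature. Bounded overlap and compactness of the set of transition maps show that (5.4) persists.

After the last colour, the curvature has increased by $h_p$. The linear parts of $\Theta_{p,i}$ and $\Theta_{p,i}^{-1}$ have norms at most $C\varepsilon$ and $C\varepsilon^{-2}$, respectively. Since the number of colours is bounded, (5.5) gives the stated estimates. The support statement follows because only charts meeting $\operatorname{supp}h_p$ contribute. ∎

**Lemma 5.2.** *For $J_p,h_p$ as in Lemma 5.1 and any $\delta_0>0$, there is a continuous compatible family $J'_p$ with $R(J_p')=R(J_p)+h_p$ and $\|J_p'-J_p\|_{C^{1/2}}<\delta_0$. The difference is supported in a fixed compact subset of $U$, and within distance $\delta_0$ of $\operatorname{supp}h_p$.*

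*Proof.* Fix $\nu\in\mathbb N$. Apply Lemma 5.1 $\nu$ times, each time adding $h_p/\nu$, at sufficiently small scales $\varepsilon_j$ with $\varepsilon_{j+1}\le\varepsilon_j/2$. Choose the scales so that all intermediate structures are bounded by $\Lambda+1$ on $K$. Then one constant $C$, independent of $\nu$, serves for all steps.

For points at Euclidean distance $\ell$, the values of $J_p'-J_p$ differ by at most
$$C\sqrt{H/\nu}\,\sum_j\min(\varepsilon_j,\ell/\varepsilon_j)\le4C\sqrt{H/\nu}\,\sqrt\ell.$$
Here we summed two geometric series, over $\varepsilon_j\le\sqrt\ell$ and over $\varepsilon_j>\sqrt\ell$. First choose $\nu$ large, to control the Hölder seminorm. Then choose the scales small, to control the supremum norm and the support. ∎

**Proof of Theorem A.** Take a locally finite cover $U_1,U_2,\dots$ by precompact open sets whose closures lie in Darboux charts for $\theta$. Take a partition of unity $\chi_i\in C_c^\infty(U_i)$, and put $h_p=f_p-R(J_p)$.

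Apply Lemma 5.2 successively in each $U_i$ to add $\chi_ih_p$ to the curvature. Put $\delta_i=\min_{\bar U_i}\delta$. Make the $i$th change smaller than $2^{-i-1}\delta_i$ pointwise, and also in $C^{1/2}(M)$ if $M$ is closed. Make it supported at distance less than $\delta_i$ from $\operatorname{supp}(\chi_ih_p)$.

Only finitely many changes affect any compact set. So the result is a continuous family of smooth compatible structures, and it satisfies (1)–(3). ∎

**Proof of Theorem B.**

(1) Surjectivity is Theorem A with $k=0$. Both spaces are metrizable. For openness it therefore suffices, given $f_\nu\to R(J)$, to find $J_\nu\to J$ with $R(J_\nu)=f_\nu$ for large $\nu$.

By (5.2), $M$ is covered by the interiors of finitely many charts $\Theta_i(B)$ in which $\Theta_i^*\theta=\varepsilon_i^2\theta_0$ and $\Theta_i^*J$ corresponds to a function $u_i$ with $\|u_i\|_m<\kappa/2$. Take a subordinate partition of unity $\chi_i$. Apply Proposition 4.1 in these charts in turn, adding $\chi_i(f_\nu-R(J))$ to the curvature. By (4.1) and induction on $i$, each step is possible for large $\nu$ and produces structures converging smoothly to $J$.

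(2) Suppose $f_p$ is given on $P$, and $J_p$ is given on $\partial P$ with $R(J_p)=f_p$. Extend $J_p$ over $P$, using the contractibility of $\mathcal C$. Theorem A gives a lift of $f_p$ over $P$, and by property (3) it agrees with $J_p$ on $\partial P$. This lifting property for all $k$ implies that $R$ is a Serre fibration. It also shows that every sphere in the preimage of a convex set bounds a disc in that preimage.

(3) Density for $\alpha\le1/2$ follows from Theorem A. For the converse we may assume $1/2<\alpha<1$. We show that
$$\mathcal S(J)=\int_MR(J)\,\theta\wedge d\theta^n$$
is continuous on $\mathcal C$ for the $C^\alpha$ topology. This suffices, because $\mathcal S$ is constant on each fibre and is nonconstant on $\mathcal C$ by (1).

Let $J_\nu\to J$ in $C^\alpha$. Write $J_\nu=J\exp E_\nu$, where $E_\nu=\log(-JJ_\nu)$ is self-adjoint for the Levi metric of $J$ and anticommutes with $J$. Then $E_\nu\to0$ in $C^\alpha$. For a finite partition of unity $\chi_i$ subordinate to Darboux charts, the compatible structures $J\exp((\chi_1+\dots+\chi_i)E_\nu)$ lead from $J$ to $J_\nu$.

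Two consecutive structures differ only in one chart. There they correspond to functions $u_\nu,u'_\nu$ that are locally bounded in $C^\alpha$. The difference $w_\nu=u'_\nu-u_\nu$ tends to $0$ in $C^\alpha$ and is supported in a fixed compact set. Let $\zeta$ be a cutoff equal to $1$ near that set. By (2.2) and integration by parts,
$$\int\big(R(u'_\nu)-R(u_\nu)\big)=n\operatorname{Im}\int\operatorname{tr}\big(\bar w_\nu\,T(\zeta u_\nu+\zeta u_\nu')\big).$$
By Plancherel's theorem, this is bounded in absolute value by $C\|w_\nu\|_{H^{1/2}}\|\zeta(u_\nu+u'_\nu)\|_{H^{1/2}}$. For $\alpha>1/2$ and fixed compact support, the $C^\alpha$ norm controls the $H^{1/2}$ norm. Hence $\mathcal S(J_\nu)\to\mathcal S(J)$. ∎

## 6. Proof of Theorem C

In this section, integrals and $L^q$ norms use the contact volume form. Put $q=2+2/n$, and let $|dw|_J^2=2\sum|Z_\alpha w|^2$ for a unitary frame $Z_\alpha$. The conformal transformation law ([M]; see [CH, Lemma 3.1]) gives
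$$Y(J)=\inf_{0\ne w\in C^\infty(M)}\frac{\int\big(q|dw|_J^2+R(J)w^2\big)}{\|w\|_{L^q}^2}.\tag{6.1}$$
By Jerison and Lee [JL1, JL2], the number $Y_n:=Y(S^{2n+1})=2\pi n(n+1)$ is the optimal constant in
$$Y_n\|w\|_{L^q}^2\le q\int_{\mathbb H}|dw|^2_{J_{\rm st}},\qquad w\in C_c^\infty(\mathbb H).\tag{6.2}$$

*Upper bound.* Fix $J\in\mathcal C$. Every point is the centre of a Darboux chart in which $J=J_{\rm st}$ at the centre. Concentrate a test function for (6.2) at that point by dilations. The curvature term in the quotient (6.1) tends to zero by Hölder's inequality, and the gradient term tends to its flat value. Thus $Y(J)\le Y_n$.

*Lower bound for the supremum.* Let $0<\eta<1$. Cover $M$ by finitely many Darboux charts in which $|dw|_J^2\ge(1-\eta)|dw|_{J_{\rm st}}^2$. Choose subordinate smooth functions $\chi_i$ with $\sum\chi_i^2=1$. Then
$$\|w\|_{L^q}^2\le\sum\|\chi_iw\|_{L^q}^2,\qquad\sum|d(\chi_iw)|_J^2=|dw|_J^2+w^2\sum|d\chi_i|_J^2.$$
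So (6.2) gives a constant $C_\eta>0$ such that, for all $w$,
$$(1-\eta)Y_n\|w\|_{L^q}^2\le\int\big(q|dw|_J^2+C_\eta w^2\big).$$
By Theorem A there is a structure $J'$ with $R(J')\equiv C_\eta$, so $C^0$-close to $J$ that $|dw|_{J'}^2\ge(1-\eta)|dw|_J^2$. The volume form is unchanged, so $Y(J')\ge(1-\eta)^2Y_n$. Hence $\sup Y=Y_n$.

*The other values.* Prescribing a very negative constant curvature and testing (6.1) with $w=1$ shows that $\inf Y=-\infty$.

Finally, $Y$ is continuous on $\mathcal C$. Indeed, if $|\cdot|_{J'}^2\le(1+\eta)|\cdot|_J^2$, then (6.1) and Hölder's inequality give
$$Y(J')\le(1+\eta)Y(J)+\operatorname{Vol}(M)^{1/(n+1)}\sup|R(J')-(1+\eta)R(J)|,$$
and the same holds with $J$ and $J'$ exchanged. Since $\mathcal C$ is connected, $Y$ takes every value in $(-\infty,Y_n)$. For $n=1$ every $J\in\mathcal C$ is integrable, so $\sigma_c(M,\xi)=Y_1=4\pi$. ∎
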